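\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title[Bipodality near the Erd\H{o}s-R\'enyi curve]{A short proof of bipodality near the Erd\H{o}s-R\'enyi curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neeman, Radin and Sadun proved that if the edge density exceeds $1/2$ and the triangle density is slightly below its cube, then the entropy-maximizing graphon is unique and bipodal, and they found the asymptotics of its parameters. We give a short, self-contained proof. The main point is that averaging a graphon over two well-chosen clusters gains strictly more entropy than it costs to restore the triangle density. The same argument applies to triangle densities slightly above the cube of the edge density.
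\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A typical large graph with edge density $\eps$ and triangle density $\tau$ is described by the graphon of maximal entropy with those densities, provided that this graphon is unique. On the Erd\H{o}s-R\'enyi curve $\tau=\eps^3$ the maximizer is constant. Neeman, Radin and Sadun~\cite{NRS} determined it just below the curve, for $1/2<\eps<1$. The purpose of this paper is to give a short proof of their theorem.

A graphon is \emph{bipodal} if $[0,1]$ splits into two sets $A$ and $A^c$, the \emph{podes}, such that the graphon equals a constant $a$ on $A\times A$, a constant $b$ on $A^c\times A^c$, and a constant $d$ elsewhere. We write $c=|A|$, and we put
\[
H(p)=-p\ln p-(1-p)\ln(1-p),\qquad \nu=H'(e)-\left(e-\tfrac12\right)H''(e).
\]

\begin{theorem}\label{thm:below}
There is an open set $\calO_1$ of achievable densities, with upper boundary the curve $\tau=\eps^3$, $1/2<\eps<1$, at each point of which the entropy-maximizing graphon is unique up to relabeling and is bipodal. At $(\eps,\tau)=(e,e^3-\delta^3)$ its parameters can be computed to any accuracy by the explicit iteration~\eqref{eq:iteration}. They are analytic in $(e,\delta)$ up to and including $\delta=0$, and their power series in $\delta$ begin
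\begin{equation}\label{eq:abcd}
\begin{aligned}
a&=1-e-\delta+O(\delta^2),&\quad b&=e-\frac{\delta^2}{2e-1}+O(\delta^3),\\
c&=\frac{\delta}{2e-1}-\frac{2\delta^2}{(2e-1)^2}+O(\delta^3),&\quad
d&=e+\delta+\frac{\nu\,\delta^2}{eH'(e)}+O(\delta^3).
\end{aligned}
\end{equation}
\end{theorem}

Our method also gives the companion result above the curve, which is due to Kenyon, Radin, Ren and Sadun~\cite{KRRS}, with error terms from~\cite{NRS}.

\begin{theorem}\label{thm:above}
There is an open set $\calO_2$ of achievable densities, with the same curve as its lower boundary, at each point of which the entropy-maximizing graphon is unique up to relabeling and is bipodal. At $(\eps,\tau)=(e,e^3+t)$ its parameters can be computed by iteration. They are analytic in $(e,t)$ up to and including $t=0$, and
\begin{equation}\label{eq:abcd2}
\begin{aligned}
a&=a_0+O(t),&\quad b&=e+\frac{2t}{3e(2e-1)}+O(t^2),\\
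c&=\frac{t}{3e(2e-1)^2}+O(t^2),&\quad d&=1-e+O(t),
\end{aligned}
\end{equation}
where $H'(a_0)=(1-2/e)H'(e)$.
\end{theorem}

\begin{corollary}\label{cor:entropy}
The maximal entropy $s(\eps,\tau)$ is analytic on $\calO_1$ and on $\calO_2$, and
\begin{align*}
s(e,e^3-\delta^3)&=H(e)+\frac{H'(e)}{2e-1}\,\delta^2-\frac{2\nu}{(2e-1)^2}\,\delta^3+O(\delta^4),\\
s(e,e^3+t)&=H(e)+\frac{2H'(e)}{3e(2e-1)}\,t+O(t^2).
\end{align*}
In particular $s$ is not differentiable at any point of the curve between the two regions.
\end{corollary}

Theorem~\ref{thm:below} is the main theorem of~\cite{NRS}, with the small addition that the series converge. Its proof occupies Sections~\ref{sec:initial}--\ref{sec:complete}. The last two sections prove the other two statements. We do not treat the longer cycles considered in~\cite{NRS}.

We have corrected two misprints in the arXiv version of~\cite{NRS}. There the $\delta^2$ term of $c$ in~\eqref{eq:abcd} has denominator $2e-1$, although the relation $c=\delta/(\delta+e-a)+O(\delta^3)$ derived in that paper gives $(2e-1)^2$. Also, the linear term of $b$ in~\eqref{eq:abcd2} appears there with the opposite sign, which the edge constraint rules out.

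\section{Graphons in the edge/triangle model}\label{sec:graphons}

\subsection{Notation}

A \emph{graphon} is a symmetric measurable function $g:[0,1]^2\to[0,1]$. A \emph{relabeling} composes $g$ with a measure-preserving map of $[0,1]$ in each variable, and null sets are ignored. We identify kernels with integral operators and write $\|\cdot\|$ for the $L^2$ norm on $[0,1]$ or $[0,1]^2$, so that $|\Tr(XYZ)|\le\|X\|\|Y\|\|Z\|$. The edge density, triangle density and entropy of $g$ are
\[
\eps(g)=\iint g,\qquad \tau(g)=\Tr g^3,\qquad S(g)=\iint H(g),
\]
and $s(\eps,\tau)$ is the supremum of $S$ over graphons with the given densities. For a set $A\subset[0,1]$ we put $\chi_A(x,y)=1_A(x)1_A(y)$.

We fix $e_0\in(1/2,1)$, let $e$ range over a small interval around $e_0$, and put $\sigma=2e-1$. All $O$ and $o$ estimates refer to $\delta\to0$ (in Section~\ref{sec:above}, to $t\to0$). They are uniform in $e$, in the graphons under consideration, and in $x\in[0,1]$.

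\subsection{Related work}

The link between entropy maximizers and typical graphs was established by Radin and Sadun~\cite{RS1}, using the large deviation principle of Chatterjee and Varadhan~\cite{CV}. We work only with graphons and do not need it. Maximizers are also known in a region with $\eps$ near $1/2$~\cite{NRSsym}, and near the boundary of the achievable set, where Radin and Sadun~\cite{RS2} use Lagrange multipliers and a functional on the columns of a graphon. Lim, Im, Kim, Nam and Yang~\cite{LIKNY} continued the parameters of~\cite{KRRS} analytically across the curve and applied them to upper tails.

The closest work is~\cite{NRS} itself, and we keep its outline of approximating, averaging, and comparing with the best bipodal graphon. We also take from it the estimates~\eqref{eq:apriori}, the idea of moving each vertex to the pode that it most resembles, the reduction of the bipodal problem to two variables, and the use of an iteration with a frozen Hessian. Lemma~\ref{lem:Q} is a form of a lemma in~\cite{NRSmod}, and without its remainder term it goes back to Hoeffding~\cite{Hoe}. Lemma~\ref{lem:info} is a standard fact of information theory. The passage to a single neighborhood in Proposition~\ref{prop:approx} is a familiar way to prove stability for the Kruskal--Katona theorem. Proofs of all of these are included.

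\section{Strategy of proof}\label{sec:strategy}

Let $g$ be a graphon with densities $(e,e^3-\delta^3)$ that is at least as good as our bipodal candidate. In Section~\ref{sec:initial} we find a set $A$ such that $g$ is roughly $1-e$ on $A\times A$ and $e$ elsewhere. Averaging $g$ over the podes $A$ and $A^c$ gains some entropy $\Delta S$, but may create triangles. By Section~\ref{sec:bipodal}, removing them costs about $2C/(3\delta)$ in entropy per unit of triangle density, where $C=-H'(e)/\sigma$.

In~\cite{NRS} the bounds on this gain and this cost agree to leading order, and much of the work goes into ruling out near-equality. We avoid the tie. The triangles created depend, to leading order, only on the average of each row of $g$ over $A$. Lemma~\ref{lem:info} bounds $\Delta S$ from below in terms of the same averages, and our choice of $A$ keeps each of them on the correct side of $1/2$. As a result the triangle density grows by at most about $3\delta\,\Delta S/(2C')$, with a constant $C'$ strictly larger than $C$. The cost is then at most a fraction $C/C'+o(1)$ of the gain, which forces $\Delta S=0$.

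The bipodal problem is also short. After rescaling, it becomes an analytic minimization in two variables that is nondegenerate at $\delta=0$, so the implicit function theorem solves it.

\section{A first approximation}\label{sec:initial}

\subsection{The cost of changing one value}

For $0\le p\le 1$ and $0<q<1$, define $D$ and $Q$ by
\[
D(p,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}=H(q)+H'(q)(p-q)-H(p)=(p-q)^2Q(p,q),
\]
with $Q$ extended by continuity to $p=q$. We abbreviate $D(p)=D(p,e)$ and $Q(p)=Q(p,e)$.

\begin{lemma}\label{lem:Q}
The function $Q$ is analytic on $(0,1)^2$, with $Q\ge2$, $\partial_p^2Q\ge 8/3$ and $\partial_pQ(1-q,q)=0$. Consequently
\[
Q(p,q)\ge Q(1-q,q)+\tfrac43(p+q-1)^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi(p)=-H''(p)=1/p+1/(1-p)$. By Taylor's formula,
\[
Q(p,q)=\int_0^1(1-\lambda)\,\phi\big(q+\lambda(p-q)\big)\,d\lambda .
\]
This gives analyticity and, since $\phi\ge4$ and $\phi''\ge32$, the two lower bounds. The symmetry of $H$ gives $D(1-q,q)=(1-2q)H'(q)$ and $\partial_pD(1-q,q)=2H'(q)$. Hence $\partial_pQ=(p-q)^{-3}\big((p-q)\partial_pD-2D\big)$ vanishes at $p=1-q$ (for $q=1/2$, by continuity).
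\end{proof}

We use the two positive constants
\[
C=Q(1-e,e)=Q(e,1-e)=-\frac{H'(e)}{\sigma},\qquad \kappa=2Q(e)-2C=\frac{2\nu}{\sigma}.
\]
Differentiating $D(p)=(p-e)^2Q(p)$ at $p=1-e$, where $D''=\phi(e)=2Q(e)$, gives
\begin{equation}\label{eq:derivs}
Q'(1-e)=0,\qquad D'(1-e)=-2C\sigma,\qquad Q''(1-e)=\kappa/\sigma^2 .
\end{equation}

If $\eps(g)=e$, maximizing $S(g)$ is the same as minimizing the \emph{cost}
\[
I(g)=H(e)-S(g)=\iint D(g).
\]
Put $W=e-g$. Expanding $\Tr(e-W)^3$, and using Lemma~\ref{lem:Q}, we get
\begin{align}
\tau(g)&=e^3+3e\|W1\|^2-\Tr W^3,\label{eq:tau}\\
I(g)&\ge C\|W\|^2+\tfrac43\|W(W-\sigma)\|^2.\label{eq:cost}
\end{align}
In~\eqref{eq:cost}, $W(W-\sigma)$ is a pointwise product. We also need the following rounding bound, valid for every real $w$:
\begin{equation}\label{eq:round}
\big|w-\sigma 1_{\{w>\sigma/2\}}\big|\le\tfrac2\sigma\,|w(w-\sigma)| .
\end{equation}

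\subsection{Finding the small pode}

\begin{proposition}\label{prop:approx}
Suppose that $\eps(g)=e$, $\tau(g)=e^3-\delta^3$ and $I(g)\le C\delta^2+O(\delta^3)$. Then $\|W1\|=O(\delta^2)$, and there is a set $A$ such that
\begin{enumerate}
\item $|A|=(1+o(1))\delta/\sigma$ and $\|W-\sigma\chi_A\|=o(\delta)$;
\item the average of $g(x,\cdot)$ over $A$ is at most $\frac12+o(1)$ for $x\in A$, and at least $\frac12-o(1)$ for $x\notin A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:tau}, $\delta^3+3e\|W1\|^2=\Tr W^3\le\|W\|^3$. In particular $\|W\|\ge\delta$, and comparison with~\eqref{eq:cost} gives, in turn,
\begin{equation}\label{eq:apriori}
\|W\|=\delta+O(\delta^2),\qquad \|W(W-\sigma)\|^2=O(\delta^3),\qquad \|W1\|^2=O(\delta^4).
\end{equation}
Let $G$ be the indicator function of $\{W>\sigma/2\}$. By~\eqref{eq:round}, $\|W-\sigma G\|=o(\delta)$. Therefore $\|G\|=(1+o(1))\delta/\sigma$ and $\Tr G^3\ge(1-o(1))\|G\|^3$.

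Let $N_x=\{y:G(x,y)=1\}$. Since $\Tr G^3=\int\langle G,\chi_{N_x}\rangle\,dx$ and $\|G\|^2=\int|N_x|\,dx$, some $B=N_x$ of positive measure satisfies
\[
(1-o(1))\,\|G\|\,|B|\le\langle G,\chi_B\rangle\le\min\{\|G\|^2,|B|^2\}.
\]
It follows that $|B|=(1+o(1))\|G\|$ and that
\[
\|G-\chi_B\|^2=\|G\|^2+|B|^2-2\langle G,\chi_B\rangle=o(\delta^2).
\]
So (1) holds with $B$ in place of $A$.

Now let $m(x)$ be the average of $W(x,\cdot)$ over $B$, and put $A=\{m>\sigma/2\}$. By Cauchy--Schwarz,
\[
\tfrac14\sigma^2\,|A\triangle B|\le\|m-\sigma1_B\|^2\le|B|^{-1}\|W-\sigma\chi_B\|^2=o(\delta).
\]
Thus $|A\triangle B|=o(|B|)$, and (1) holds for $A$ too. Moreover, for every $x$ the average of $g(x,\cdot)$ over $A$ differs by $o(1)$ from its average $e-m(x)$ over $B$. As $e-\sigma/2=1/2$, this gives (2).
\end{proof}

\section{Optimizing the bipodal parameters}\label{sec:bipodal}

Given a pode $A$ of measure $c\in(0,1)$, put $z=c/(1-c)$ and $\psi=1_A-z1_{A^c}$. Then $\int\psi=0$ and $\|\psi\|^2=z$. Every bipodal graphon with these podes and edge density $e$ has the form
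\[
h(x,y)=e-u\,\psi(x)\psi(y)+v\,\big(\psi(x)+\psi(y)\big)
\]
for unique numbers $u$ and $v$. Its parameters are
\begin{equation}\label{eq:param}
a=e-u+2v,\quad b=e-uz^2-2vz,\quad c=\frac z{1+z},\quad d=e+uz+v(1-z).
\end{equation}
In the orthonormal basis $1,\psi/\sqrt z$ of its range, $h$ has matrix $\left(\begin{smallmatrix}e&v\sqrt z\\ v\sqrt z&-uz\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:bip}
\tau(h)=e^3-u^3z^3+3v^2z(e-uz),\qquad I(h)=\frac{z^2D(a)+2zD(d)+D(b)}{(1+z)^2}.
\end{equation}

\begin{proposition}\label{prop:bipodal}
There is $\rho>0$ such that the following holds for all small $\delta>0$. Among the bipodal graphons with densities $(e,e^3-\delta^3)$ and $|(u,v/\delta)-(\sigma,0)|\le\rho$, exactly one, up to relabeling, minimizes $I$. The parameters of this graphon $g_\delta$ have the properties stated in Theorem~\ref{thm:below}. Its cost $F(\delta)$ is analytic in $(e,\delta)$ up to and including $\delta=0$, and
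\[
F(\delta)=C\delta^2+\frac\kappa\sigma\,\delta^3+O(\delta^4).
\]
\end{proposition}

\begin{proof}
Put $z=\delta Z$, $v=\delta V$, $\xi=(u,V)$ and $\xi_0=(\sigma,0)$. The triangle constraint becomes
\[
u^3Z^3+3\delta uV^2Z^2-3eV^2Z-1=0 .
\]
For $u>0$ and $\delta\ge0$ this cubic has exactly one positive root $Z$, by Descartes' rule of signs. At $\delta=V=0$ it is the simple root $1/u$. So $Z$ extends to an analytic function of $(e,\delta,\xi)$ near $\delta=0$, $\xi=\xi_0$, and
\begin{equation}\label{eq:Z}
uZ=1+eV^2/u+O(|\delta|V^2+V^4).
\end{equation}
In this neighborhood $a,b,d$ lie in $(0,1)$. By~\eqref{eq:param} and~\eqref{eq:bip}, $I(h)=\delta^2f(\delta,\xi)$, where
\[
f=\frac{Z^2D(a)+2\delta Z\,(uZ+V-\delta VZ)^2\,Q(d)+\delta^2Z^2(uZ+2V)^2\,Q(b)}{(1+\delta Z)^2}
\]
is analytic in the same neighborhood. From~\eqref{eq:Z} we read off
\begin{align*}
f(0,\xi)&=Q(e-u)\big(1+2eV^2/u\big)+O(V^4),\\
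\partial_\delta f(0,\xi)&=\frac{2V}{u^2}D'(e-u)+\frac2u\big[(1+2V)Q(e)-Q(e-u)\big]+O(V^2).
\end{align*}
Let $\nabla$ denote the gradient in $\xi$. At $(0,\xi_0)$, \eqref{eq:derivs} gives $f=C$, $\partial_\delta f=\kappa/\sigma$, $\nabla f=0$, and
\[
M:=\nabla^2f=\begin{pmatrix}\kappa/\sigma^2&0\\0&4eC/\sigma\end{pmatrix},\qquad
\nabla\partial_\delta f=\begin{pmatrix}-\kappa/\sigma^2\\ 2\kappa/\sigma\end{pmatrix}.
\]

Choose $\rho$ so that, for $|\xi-\xi_0|\le\rho$ and all small $|\delta|$, the Hessian $\nabla^2f$ is positive definite and $\mathrm{Id}-M^{-1}\nabla^2f$ has operator norm at most $1/2$. Since $\nabla f(\delta,\xi_0)=O(\delta)$, for small $\delta$ the map
\begin{equation}\label{eq:iteration}
\xi\longmapsto\xi-M^{-1}\nabla f(\delta,\xi)
\end{equation}
is a contraction of this disc into itself. Its iterates, starting from $\xi_0$, converge geometrically to a critical point $\xi(\delta)$ of $f$. By strict convexity, $\xi(\delta)$ is the unique minimizer in the disc. By the implicit function theorem it is analytic in $(e,\delta)$, and $\xi'(0)=-M^{-1}\nabla\partial_\delta f(0,\xi_0)$. That is,
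\[
u=\sigma+\delta+O(\delta^2),\qquad V=-\frac{\kappa\,\delta}{2eC}+O(\delta^2)=\frac{\nu\,\delta}{eH'(e)}+O(\delta^2).
\]
Now~\eqref{eq:Z} gives $uz=\delta+O(\delta^3)$, and substitution in~\eqref{eq:param} yields~\eqref{eq:abcd}. Finally $F(\delta)=\delta^2f(\delta,\xi(\delta))$, which has the stated expansion because $\nabla f(0,\xi_0)=0$.
\end{proof}

\section{Averaging over podes}\label{sec:averaging}

For a set $P$ of positive measure, let $\bar g(x)=|P|^{-1}\int_Pg(x,y)\,dy$ denote the row average of $g$ over $P$. Jensen's inequality would give the next lemma with $1$ in place of $2$. The factor $2$ expresses the fact that the information an edge carries about its two independent endpoints is at least the sum of what it carries about each.

\begin{lemma}\label{lem:info}
If a graphon $g$ has mean $q\in(0,1)$ on $P\times P$, then
\[
\iint_{P\times P}D(g,q)\ge2|P|\int_PD(\bar g,q).
\]
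\end{lemma}

\begin{proof}
Let $\E$ denote the average over $(x,y)\in P\times P$. The functions $g(x,y)$ and $\bar g(x)\bar g(y)/q$ have the same mean, so the inequality $\ln w\ge1-1/w$ gives
\[
0\le\E\Big[g\ln\frac{q\,g}{\bar g(x)\bar g(y)}\Big]=\E\Big[g\ln\frac gq\Big]-2\,\E\Big[\bar g\ln\frac{\bar g}q\Big].
\]
Add the same inequality for $1-g$.
\end{proof}

Now let $0<|A|<1$, and let $h$ be obtained by averaging $g$ over each of the four rectangles determined by $A$ and $A^c$. Put $r=g-h$ and $\Delta S=S(h)-S(g)$. Since $r$ has mean zero on each rectangle, while $h$ and the kernel of the operator $h^2$ are constant there,
\begin{gather}
\tau(g)-\tau(h)=3\Tr(hr^2)+\Tr r^3,\label{eq:dtau}\\
\Delta S=\iint D(g,h)\ge2\|r\|^2 .\label{eq:dS}
\end{gather}
(If $h$ is $0$ or $1$ on a rectangle, then $g=h$ there and that rectangle contributes nothing.) The following estimate is the heart of the proof. Put
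\[
C'=C+\sigma^2/4 .
\]

\begin{proposition}\label{prop:gain}
There is $\theta>0$, uniform for $e$ near $e_0$, with the following property. Let $P$ be $A$ or $A^c$, and suppose that the row averages over $P$ satisfy
\begin{align*}
|\bar h-(1-e)|\le\theta\quad&\text{and}\quad\bar g\le\tfrac12+\theta\quad\text{on }A,\\
|\bar h-e|\le\theta\quad&\text{and}\quad\bar g\ge\tfrac12-\theta\quad\text{on }A^c.
\end{align*}
Then $\|r1_P\|^2\le|P|\,\Delta S/(2C')$.
\end{proposition}

\begin{proof}
In the integral in~\eqref{eq:dS}, apply Lemma~\ref{lem:info} on $P\times P$, apply Jensen's inequality in $y\in P$ on $P^c\times P$ and likewise on its mirror image, and discard $P^c\times P^c$. This gives
\[
\Delta S\ge2|P|\int_0^1D(\bar g,\bar h).
\]
By hypothesis $|\bar g+\bar h-1|\ge\sigma/2-2\theta$ everywhere, and $Q(1-\bar h,\bar h)=C+O(\theta)$. So Lemma~\ref{lem:Q} gives $Q(\bar g,\bar h)\ge C+\sigma^2/3-O(\theta)\ge C'$ if $\theta$ is small. Hence $\Delta S\ge2C'|P|\,\|\bar g-\bar h\|^2$, and $\bar g-\bar h=r1_P/|P|$.
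\end{proof}

\section{Completing the proof of Theorem~\ref{thm:below}}\label{sec:complete}

Let $\delta$ be small, and let $g$ be any graphon with densities $(e,e^3-\delta^3)$ and $I(g)\le F(\delta)$. We show that $g=g_\delta$ up to relabeling. This proves that a maximizer exists, is unique, and equals $g_\delta$.

Take $A$ from Proposition~\ref{prop:approx}, and define $h$, $r$ and $\Delta S$ as in Section~\ref{sec:averaging}. Put $E=h-e+\sigma\chi_A$. Then $E$ is constant on each rectangle, hence orthogonal to $r$, and $E+r=\sigma\chi_A-W$. Therefore
\begin{equation}\label{eq:small}
\|E\|=o(\delta),\qquad\|r\|=o(\delta).
\end{equation}
Since $c=|A|=(1+o(1))\delta/\sigma$, the parameters of $h$ satisfy $a=1-e+o(1)$ and $d=e+o(1)$. Together with Proposition~\ref{prop:approx}(2), this shows that Proposition~\ref{prop:gain} applies with $P=A$.

\subsection{The triangles created}
Substituting $h=e-\sigma\chi_A+E$ in~\eqref{eq:dtau} and using~\eqref{eq:small}, we find
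\[
\tau(h)-\tau(g)=3\sigma\|r1_A\|^2-3e\|r1\|^2+o(\delta)\|r\|^2 .
\]
Proposition~\ref{prop:gain} and~\eqref{eq:dS}, with $\sigma|A|=(1+o(1))\delta$, then give
\begin{equation}\label{eq:created}
\tau(h)-\tau(g)\le\Big(\frac3{2C'}+o(1)\Big)\,\delta\,\Delta S .
\end{equation}

\subsection{The cost of removing them}
Let $(u,v,z)$ be the coordinates of $h$ from Section~\ref{sec:bipodal}, so that $z=(1+o(1))\delta/\sigma$. The function $(h-e)1=v\psi$ is obtained by averaging $-W1$ over each pode. Thus $v^2z\le\|W1\|^2=O(\delta^4)$, so $v=o(\delta)$ and $u=e-a+2v=\sigma+o(1)$. By~\eqref{eq:bip}, $\tau(h)=e^3-\eta^3$ with $\eta=(1+o(1))\delta$. In particular $(u,v/\eta)=(\sigma,0)+o(1)$, and Proposition~\ref{prop:bipodal}, applied at $\eta$, gives $I(h)\ge F(\eta)$.

Since $dF/d(\delta^3)=(2C+O(\delta))/(3\delta)$, the mean value theorem and~\eqref{eq:created} yield
\begin{align*}
\Delta S=I(g)-I(h)&\le F(\delta)-F(\eta)\\
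&=\frac{2C+o(1)}{3\delta}\big(\tau(h)-\tau(g)\big)\le\Big(\frac C{C'}+o(1)\Big)\Delta S .
\end{align*}
As $C<C'$ and $\Delta S\ge0$, we conclude that $\Delta S=0$ when $\delta$ is small. By~\eqref{eq:dS}, $g=h$. Then $\eta=\delta$ and $I(h)\le F(\delta)$, so $g=g_\delta$ up to relabeling by Proposition~\ref{prop:bipodal}.

All estimates were uniform for $e$ near $e_0$. So each $e_0\in(1/2,1)$ has an open neighborhood $J$ and a number $\delta_0>0$ such that the conclusions hold on the open set $\{(e,e^3-\delta^3):e\in J,\ 0<\delta<\delta_0\}$. Let $\calO_1$ be the union of these sets. This proves Theorem~\ref{thm:below}. \qed

\section{The region $\calO_2$}\label{sec:above}

We now take $\tau=e^3+t$ with $t>0$ small. The proof of Theorem~\ref{thm:above} is parallel to the one just given, with $P=A^c$.

\subsection{The bipodal problem}

We use $(a,d)\in[0,1]\times[1-e-\rho,1-e+\rho]$ as coordinates, for a small fixed $\rho$. Put $\alpha=a-e$, $\beta=d-e$ and $z=tZ$. By~\eqref{eq:param},
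\[
v=\frac{\beta+z\alpha}{1+z},\qquad u=2v-\alpha,\qquad b=e-z(2\beta+z\alpha),
\]
and by~\eqref{eq:bip} the triangle constraint is $3v^2Z(e-tuZ)-t^2u^3Z^3=1$. At $t=0$ it has the simple root $Z_0=1/(3e\beta^2)$. For small $|t|$ it therefore has a unique root near $Z_0$, which is analytic in $(e,t,a,d)$:
\[
Z=Z_0-tZ_0^2\big[\alpha(2/\beta+1/e)-2-2\beta/e\big]+O(t^2).
\]
The cost of the resulting graphon satisfies
\[
\frac It=\frac{2ZD(d)+tZ^2\big[D(a)+(2\beta+z\alpha)^2Q(b)\big]}{(1+tZ)^2}=\frac{2}{3e}Q(d)+t\,R(t,a,d).
\]
Here $R$ is continuous, and analytic for $0<a<1$, including at $t=0$. At $d=1-e$ we have $D(d)=-\sigma H'(e)$ and $2/\beta+1/e=-1/(\sigma e)$, so
\[
R(0,a,1-e)=Z_0^2\big[D(a)-2H'(e)\,a/e\big]+\text{const}.
\]
This is strictly convex in $a$, with its minimum at $a_0\in(0,1)$.

The cost has a minimizer on our compact rectangle. As $t\to0$, every minimizer has $d\to1-e$ by Lemma~\ref{lem:Q}, and then $a\to a_0$ because $a$ minimizes $R(t,\cdot,d)$. So the minimizers solve
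\[
\partial_aR=0,\qquad\tfrac2{3e}Q'(d)+t\,\partial_dR=0 .
\]
At $(t,a,d)=(0,a_0,1-e)$ the Jacobian of this system in $(a,d)$ is triangular with positive diagonal. Hence the minimizer is unique and analytic in $(e,t)$, and it is computed by iterating as in~\eqref{eq:iteration} with this Jacobian in place of $M$. The expansions~\eqref{eq:abcd2} follow. The minimal cost is an analytic function $F_2(t)=2Ct/(3e)+O(t^2)$.

\subsection{Bipodality}

Let $g$ have densities $(e,e^3+t)$ and $I(g)\le F_2(t)$, and put $m=W1$. By~\eqref{eq:cost}, $\|W\|^2=O(t)$, so~\eqref{eq:tau} gives $3e\|m\|^2=t+o(t)$. Lemma~\ref{lem:info} with $P=[0,1]$, followed by Lemma~\ref{lem:Q}, gives
\[
I(g)\ge2\int D(e-m)\ge2C\|m\|^2+\tfrac83\|m(m-\sigma)\|^2 .
\]
Thus $\|m(m-\sigma)\|^2=o(t)$. Put $A=\{m>\sigma/2\}$. By~\eqref{eq:round}, $\|m-\sigma1_A\|^2=o(t)$, and so $|A|=(1+o(1))\,t/(3e\sigma^2)$.

Define $h$, $r$ and $\Delta S$ as before, and take $P=A^c$. Then $\bar g=e-m+O(t)$. Averaging this over $A$ gives $d=1-e+o(1)$, and the edge constraint gives $b=e+O(t)$. So Proposition~\ref{prop:gain} applies. Since $\|h-e\|$ and $\|r\|$ are at most $\|W\|=o(1)$, and $\|r1_A\|\le|A|^{1/2}\|r\|$, equation~\eqref{eq:dtau} gives
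\[
\tau(g)-\tau(h)=3e\|r1_P\|^2+o(1)\|r\|^2\le\Big(\frac{3e}{2C'}+o(1)\Big)\Delta S .
\]
The coordinates of $h$ satisfy $v=-\sigma+o(1)$ and $u=O(1)$. By~\eqref{eq:bip}, $\tau(h)=e^3+t'$ with $t'=(1+o(1))t$ and $z/t'=Z_0+o(1)$. So $h$ belongs to the family considered above, and $I(h)\ge F_2(t')$. Hence
\[
\Delta S\le F_2(t)-F_2(t')=\Big(\frac{2C}{3e}+o(1)\Big)\big(\tau(g)-\tau(h)\big)\le\Big(\frac C{C'}+o(1)\Big)\Delta S .
\]
Again $\Delta S=0$, so $g=h$ is the bipodal minimizer. Taking a union over $e_0$ as before proves Theorem~\ref{thm:above}. \qed

\section{The entropy}\label{sec:entropy}

We have shown that $s=H(e)-F(\delta)$ on $\calO_1$ and $s=H(e)-F_2(t)$ on $\calO_2$. Since $\delta=(\eps^3-\tau)^{1/3}$ is analytic on $\calO_1$, the function $s$ is analytic on both regions. The expansions in Corollary~\ref{cor:entropy} are those of $F$ and $F_2$, with $C=-H'(e)/\sigma$ and $\kappa=2\nu/\sigma$. Finally, $s(e,e^3)=H(e)$ by concavity of $H$, so the difference quotient of $s$ in $\tau$ from below is $F(\delta)/\delta^3$, which tends to infinity. This proves Corollary~\ref{cor:entropy}. \qed

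\end{document}
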